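# Decoupling decorations on moduli spaces of odd-dimensional manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basualdo Bonatto proved that marked points and discs decouple from a moduli space of manifolds, provided that filling in a disc is a homology isomorphism in a range. This hypothesis was left open in odd dimensions. We prove it, with a linear range, in every odd dimension $d\ge5$, and more generally with genus measured by any $S^p\times S^q$ with $2\le p<q$. We also prove homological stability for connected sum with all these products, and a stable decoupling theorem for all $d\geq 3$ and all fundamental groups.

## 1. Introduction

Let $\Theta$ be a $\mathrm{GL}_d$-space with $\Theta/\!\!/\mathrm{GL}_d$ connected. A *$\Theta$-manifold* is a compact smooth $d$-manifold $W$ with an equivariant map $\rho_W:\mathrm{Fr}(TW)\to\Theta$, called its *structure*. Let $\mathrm{Bun}_\partial(W)$ be the space of structures equal to $\rho_W$ near $\partial W$. The moduli space $\mathcal M(W)$ is the component of $\rho_W$ in $\mathrm{Bun}_\partial(W)/\!\!/\mathrm{Diff}_\partial(W)$.

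Define $\mathcal M^k_m(W)$ in the same way from the subgroup $\mathrm{Diff}^k_m(W)$ permuting $k$ marked points and $m$ parametrised discs, coherently oriented if $W$ is orientable. Let $\Theta_0\subset\Theta$ be the component determined by the discs. There is a *decoupling map*
$$D:\mathcal M^k_m(W)\to \mathcal M(W)\times \Theta_0^m/\!\!/\Sigma_m\times(\Theta/\!\!/\mathrm{GL}_d)^k/\!\!/\Sigma_k ,$$
and a map $\tau:\mathcal M(W\setminus\coprod_{m+k}D^d)\to\mathcal M(W)$ filling in discs.

### Previous results

Generalising Bödigheimer–Tillmann [BT], Basualdo Bonatto [B, Theorem A] proved that $D$ is a homology isomorphism in any range in which $\tau$ is. Such ranges are known for many structures on surfaces.

In dimension $2n\ge6$, Galatius and Randal-Williams [GRW2, Corollary 1.7] give the range $i\le(g-4)/3$ when $W$ is simply connected and $\rho_W$ is $n$-connected. It improves to $i\le (g-3)/2$ if $S^{2n}$ admits a $\Theta$-structure. In the limit of infinite genus they treat all even dimensions and all fundamental groups [GRW2, Theorem 1.2].

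In high odd dimensions, [B, §4] records that the hypothesis on $\tau$ is not known, and I know of no later solution. The closest results are the following.

- Perlmutter [P] proved homological stability of $B\mathrm{Diff}_\partial(W)$ under connected sum with $S^p\times S^q$, with slope $1/2$. He assumes that $p<q<2p-2$, which forces $d\ge9$, and that $W$ is $(q-p+2)$-connected. His theorem does not concern $\tau$.
- In dimension 5 homological stability itself is recorded as open by Jin [J], who proves it for $H_1$ of the mapping class group of $\#^g(S^2\times S^3)$.
- Lobo Fernandes [LF] treats odd-dimensional manifolds with part of the boundary free to move. Hatcher and Wahl [HW] treat mapping class groups of 3-manifolds.

### New results

Fix $d=p+q$ with $1\le p\le q$ and $q\ge2$. Let $N_a=S^a\times D^{d-a}\subset\mathbb R^d$ be the usual neighbourhood of a round sphere. A structure on $N_a$ is *standard* if it extends over $\mathbb R^d$.

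The manifold $P=(S^p\times S^q)\setminus \mathrm{int}\,D^d$ is the plumbing of $N_p$ and $N_q$. A structure on $P$ is *standard* if it is standard on both pieces. The *genus* $g(W)$ is the largest number of disjoint standard copies of $P$ in $W$. For $2\le p<q$ put
$$C=1+\Big\lfloor\frac{d-2}{p-1}\Big\rfloor\ \ge 3 .$$
For $(p,q)=(n,n+1)$ this is $3$ if $d\ge7$, and $4$ if $d=5$.

**Theorem A.** *Let $2\le p<q$. Let $W$ be simply connected, with or without boundary, with $\rho_W$ $p$-connected and $g(W)\ge g$. Then for all $k$ and $m$, the maps $\tau$ and $D$ are isomorphisms on $H_i(-;\mathbb Z)$ for*
$$i\le \frac{g-C-1}{C}+p-1 .$$
*The same holds for decoration by a closed submanifold of dimension $l\le p-1$ (see §7), with the range lowered by $l$.*

In dimension $2n+1\ge7$ the range is therefore $i\le (g-4)/3+n-1$.

**Theorem B.** *Let $2\le p<q$. Let $W$ be any simply connected $\Theta$-manifold with $\partial W\neq\emptyset$ and $g(W)\ge g$. Boundary connected sum with a standard $P$,*
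$$\sigma:\mathcal M(W)\to\mathcal M(W\natural P),$$
*is surjective on $H_i$ if $g\ge Ci+2$, and bijective if $g\ge Ci+C+1$.*

This includes dimensions 5 and 7, allows any tangential structure, and needs no connectivity beyond $\pi_1=0$. Where Perlmutter's theorem applies, his slope is better.

**Theorem C.** *Let $1\le p\le q$ and $q\ge2$. Let $W$ be connected, with $\partial W\ne\emptyset$ and $\rho_W$ $p$-connected. Then the maps $\tau$ and $D$ for $W\natural P^{\natural g}$ induce homology isomorphisms in the colimit $g\to\infty$.*

Theorem C is new for $p<q$. It applies, for example, to 3-manifolds stabilised by $S^1\times S^2$.

**Corollary D.** *(a) Let $n\geq2$ and $U_g=\#^g(S^n\times S^{n+1})\setminus\mathrm{int}\,D^{2n+1}$. Then*
$$B\mathrm{Diff}^k_m(U_g)\to B\mathrm{Diff}_\partial(U_g)\times SO[0,n-1]^m/\!\!/\Sigma_m\times BO(2n+1)\langle n\rangle^k/\!\!/\Sigma_k$$
*is an isomorphism on $H_i$ for $i\le(g-4)/3+n-1$ if $n\ge3$, and for $i\le(g-1)/4$ if $n=2$. Here $[0,n-1]$ denotes the Postnikov truncation and $\langle n\rangle$ the $n$-connected cover.*

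*(b) Let $W$ be simply connected and not spin, of dimension $d\ge5$, with $g$ connected summands $S^2\times S^{d-2}$. Then*
$$B\mathrm{Diff}^{+,k}_m(W)\to B\mathrm{Diff}^+_\partial(W)\times B\Sigma_m\times B(\Sigma_k\wr SO(d))$$
*is an isomorphism on $H_i$ for $i\le (g-1)/(d-1)$.*

### Method

Goodwillie–Klein disjunction implies that the homology of $\mathcal M(W\natural N_a^{\natural n})$ is polynomial in $n$ (§3). We use this twice. For $a=q$, an alternating sum shows that the homology created by a summand $N_q$ dies under stabilisation (§4). For $a=p$, polynomiality allows us to prove stability by resolving with $p$-spheres alone, to which general position applies (§§5–6).

The alternating sum is modelled on Scorichenko's vanishing argument in functor homology; compare [DV]. The induction on handle index in §7, and the use of Theorem B to obtain a range, follow the pattern of [GRW2].

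## 2. Preliminaries

Homology is integral and $[n]=\{1,\dots,n\}$. Corners are smoothed tacitly, and $W\setminus Q$ denotes the closed complement when $Q$ has codimension zero. A *half-ball* in $W$ is a $d$-ball meeting $\partial W$ in a $(d-1)$-disc.

### Embeddings

Codimension zero inclusions induce pointed maps of moduli spaces, strictly functorially. Adding a collar or a half-ball induces an equivalence.

A *$\Theta$-embedding* $V\to W$ is a codimension zero embedding $e$ together with a path from $\rho_V$ to $e^*\rho_W$. Extending this path to a deformation of $\rho_W$ gives the complement a structure whose boundary values do not depend on $e$. Gluing on the complement gives a map $\mathcal M(V)\to\mathcal M(W)$. Its homotopy class depends only on the isotopy class of the $\Theta$-embedding.

Two $\Theta$-manifolds with the same boundary are *isomorphic* if they are diffeomorphic rel boundary, compatibly with the structures up to homotopy rel boundary. An isomorphism identifies their moduli spaces, compatibly with all gluing maps. Adding a half-ball is bijective on isomorphism classes.

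Let $Q$ be a $\Theta$-manifold with a part $\partial_0Q$ of its boundary identified, with structures, with a part of $\partial W$. Let $E(Q,W)$ be the space of $\Theta$-embeddings rel $\partial_0Q$, that is, the homotopy fibre of $\mathrm{Emb}_{\partial_0}(Q,W)\to\mathrm{Bun}_{\partial_0}(Q)$ over $\rho_Q$. For $Q\subset W$, restriction to $Q$ gives fibrations on $\mathrm{Diff}_\partial(W)$ and $\mathrm{Bun}_\partial(W)$, whose fibres are the corresponding spaces for $W\setminus Q$. Taking homotopy orbits gives the following, naturally in $Q$.

**(F)** *The homotopy fibre of $\mathcal M(W\setminus Q)\to\mathcal M(W)$ is the union of those components of $E(Q,W)$ whose complements are isomorphic to $W\setminus Q$.*

We say that $Q$ has *handle dimension* $\le j$ if it is built from a collar of $\partial_0Q$ by attaching handles of index $\le j$.

**Lemma 2.1.** *Let $\rho_W$ be $p$-connected and let $Q\subset W$ have handle dimension $\le p-1$. Then $E(Q,W)$ is connected. The manifold $W\setminus Q$ has a $p$-connected structure, and the same fundamental group and genus as $W$.*

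*Proof.* By general position and immersion theory, the derivative map from $\mathrm{Emb}_{\partial_0}(Q,W)$ to equivariant maps $\mathrm{Fr}(TQ)\to\mathrm{Fr}(TW)$ rel $\partial_0Q$ is $(d-2p+1)$-connected, hence 1-connected. Composition with $\rho_W$ is 1-connected by obstruction theory. So $E(Q,W)$ is connected.

By general position, $W\setminus Q\to W$ is $q$-connected, and the $q$-dimensional spines of copies of $P$ can be moved off $Q$. ∎

A *$j$-handle* in $W$ is a submanifold $Q=D^j\times D^{d-j}$ with $Q\cap\partial W=\partial_0Q=S^{j-1}\times D^{d-j}$. It is *trivial* if its core is parallel to a disc in $\partial W$. It then lies in a half-ball $B$, and
$$W\setminus Q=(W\setminus B)\natural N_{d-j-1}$$
with $N_{d-j-1}$ standard. Conversely, every boundary connected sum with a standard $N_{d-j-1}$ arises this way.

The inclusions $W\setminus B\subset W\setminus Q\subset W$ have two consequences. Filling in a trivial handle is split surjective on homology. Boundary connected sum with a standard $N_a$ is injective on isomorphism classes.

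### Standard spheres

Using the Euclidean framings of $N_a$, a structure on $N_a$ or on $P\simeq S^p\vee S^q$ is a map to $\Theta$. It is standard exactly when this map is nullhomotopic. Hence a structure on a boundary disc has a standard extension, unique up to homotopy rel the disc. In particular $\sigma$ depends, up to an equivalence of its target, only on the chosen component of $\partial W$.

An embedded sphere is *standard* if it has a tubular neighbourhood which is a standard $N_a$. Take $\partial_0N_a$ to be a disc and $a\le d-2$. Joining an oriented standard sphere to this disc by an arc then gives an element of $E(N_a,W)$ with that core.

**Lemma 2.2.** *Let $1\le a\le d-2$. An ambient connected sum of two disjoint standard $a$-spheres is standard. An ambient connected sum of the core of an $a$-handle $R\subset W$ with a disjoint standard $a$-sphere is the core of an element of $E(R,W)$.*

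*Proof.* Identify a neighbourhood of the two objects and the connecting arc with a subset of $\mathbb R^d$, respectively $D^a\times\mathbb R^{d-a}$, in which the spheres are round and the tube is straight. By standardness this can be done so that the structure extends over the model. In the model the connected sum is isotopic to a round sphere, respectively to $D^a\times0$ rel boundary. Extending this isotopy gives the required thickening and path of structures. ∎

### Cubes

The *total homology* of a cube of spaces is the reduced homology of its total homotopy cofibre. We use two published theorems.

**(BM)** [G, Theorem 2.6]. *Suppose that every $t$-dimensional face of an $n$-cube is $k(t)$-cartesian, with $k$ nondecreasing. Then the cube is $(n-1+\kappa)$-cocartesian, where $\kappa$ is the minimum of $\sum k(t_\alpha)$ over partitions $n=\sum t_\alpha$.*

In particular its total homology vanishes in degrees $\le n-1+\kappa$.

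**(GK)** [GK, Theorem B]. *Let $t\ge2$, and let $Q_1,\dots,Q_t$ have handle dimension $\le j\le d-3$, with the $\partial_0Q_s$ disjointly embedded in $\partial W$. Put $Q_S=\coprod_{s\in S}Q_s$. Then the cube $S\mapsto\mathrm{Emb}_{\partial_0}(Q_S,W)$ is $(3-d+t(d-j-2))$-cartesian.*

Given $Q_1,\dots,Q_n$ and unions of components $A_s\subset E(Q_s,W)$, let $A_S\subset E(Q_S,W)$ consist of the elements whose restrictions lie in the $A_s$. The estimate (GK) holds for every face of dimension $t\ge2$ of the cube $S\mapsto A_S$. Indeed, $A_S$ is the homotopy pullback of
$$\mathrm{Emb}_{\partial_0}(Q_S,W)\to\prod_{s\in S}\mathrm{Emb}_{\partial_0}(Q_s,W)\leftarrow\prod_{s\in S}A_s ,$$
and product cubes of dimension $\geq 2$ are cartesian. This handles faces containing $\emptyset$. Any other face reduces to this case on taking fibres over its terminal vertex.

## 3. Two estimates

**Lemma 3.1.** *In the situation above, suppose that $2j<d$ and that all $A_s$ are nonempty. Then $\mathrm{hocolim}_{\emptyset\ne S\subset[n]}A_S$ is $(n-2)$-connected.*

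*Proof.* Edges of the cube are 0-connected by general position. Larger faces are 0-cartesian by (GK), since $3-d+2(d-j-2)=d-2j-1\ge0$. Apply (BM), noting that $A_\emptyset$ is a point. ∎

Now let $Q_s\subset B_s$, for $s\in[n]$, be trivial $j$-handles in disjoint half-balls of $W$, with $j\le d-3$. Consider the diagram of moduli spaces indexed by $\{0<1<2\}^n$ in which the $s$-th coordinate $0$, $1$ or $2$ means that we remove $B_s$, remove $Q_s$, or remove nothing.

The composite $0\to2$ in each coordinate is an equivalence. So $1\to2\simeq0\to1$ defines commuting idempotents $\epsilon_1,\dots,\epsilon_n$ of $H_*\mathcal M(W\setminus Q_{[n]})$.

**Lemma 3.2.** *Let $c=\lfloor(d-2)/(d-j-2)\rfloor$. If $n>ci$, then $\prod_s(1-\epsilon_s)=0$ in degree $i$, and the cube $\{0<1\}^n$ has no total homology in degree $i$.*

*Proof.* Let $J_i$ be the image of $\prod(1-\epsilon_s)$ in degree $i$. Decomposing under the idempotents shows that $J_i$ is the total homology of $\{0<1\}^n$ in degree $i$. It is also that of $\{1<2\}^n$ in degree $i+n$.

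Consider a $t$-dimensional face of the latter cube. The homotopy fibre of a split surjection of connected pointed spaces is connected, and taking fibres in one direction retains the splittings in the others. So all iterated fibres of the face are connected. Its cartesianness can therefore be tested on the total fibre at the base point.

By (F), the loop space of this total fibre is that of a cube of spaces $E(Q_S,W')$. By (GK), the face is $k(t)$-cartesian for
$$k(t)=\max\{1,\ 3-d+t(d-j-2)\}.$$
For $t\le c$ we have $k(t)\ge1\geq t/c$. For $t=c+u$ with $u\ge1$, the inequality $(c+1)(d-j-2)\ge d-1$ gives $k(t)\ge1+u\ge t/c$. Thus $\kappa\ge n/c$ in (BM), and $J_i=0$ for $i<n/c$. ∎

For $j=p-1$ we have $c\le2$. For $j=q-1$ and $2\le p<q$ we have $c=C-1$.

## 4. Trivial $(p-1)$-handles

**Proposition 4.1.** *Let $Q$ be a trivial $(p-1)$-handle in any $\Theta$-manifold $W$. If $z\in H_i\mathcal M(W\setminus Q)$ maps to zero in $H_i\mathcal M(W)$, then $\sigma^nz=0$ for $n>2i$. Here we stabilise at the boundary component to which $Q$ is parallel.*

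*Proof.* We use a boundary chart $\{x_1\ge0\}\subset\mathbb R^p\times\mathbb R^q$, with coordinates $(x,y)$. Let $D_+\subset \mathbb R^p$ be the unit half-disc and $S_+$ its round boundary. We may take $Q$ to be the $\frac12$-neighbourhood of $S_+\times0$.

Choose distinct points $y_0=0,y_1,\dots,y_n$ of norm $<\frac14$, and a small $\eta>0$. Define:

- $Q_s\subset Q$, the $\eta$-neighbourhood of $S_+\times y_s$;
- $B_s$, the $2\eta$-neighbourhood of $D_+\times y_s$;
- $\delta_s=(D_+\times y_s)\setminus Q_s$, a $p$-disc;
- $\mu$, the $q$-sphere $(x_1-1)^2+|y|^2=9/16$, $x_2=\dots=x_p=0$.

The sphere $\mu$ is a meridian of $Q$. It meets each $\delta_s$ transversely in one point. The manifold $W\setminus Q$ shrinks by an isotopy into any neighbourhood of
$$G=(W\setminus B)\cup\alpha\cup\mu ,$$
where $B$ is a large half-ball and $\alpha$ runs outwards from $\mu$ along the $x_1$-axis.

Put $U=W\setminus(Q_0\cup\dots\cup Q_n)$, and let $\Delta:W\setminus Q\to U$ be the inclusion. For $s\ge1$, the piece $B_s\setminus Q_s$ is a standard $N_q$ with fibre disc $\delta_s$. Attach a $p$-handle along $\partial\delta_s$ to turn it into a standard $P$. The core of this handle completes $\delta_s$ to a standard $p$-sphere $e_s$. Call the resulting inclusion
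$$a:U\to U^+=(W\natural P^{\natural n})\setminus Q_0 .$$

Write $\epsilon_T=\prod_{s\in T}\epsilon_s$. Lemma 3.2, applied to $Q_1,\dots,Q_n\subset W\setminus Q_0$, gives
$$\sum_{T\subset[n]}(-1)^{|T|}\,a_*\epsilon_T\Delta_*z=0. \tag{1}$$
The map $a_*\epsilon_T\Delta_*$ is induced by a $\Theta$-embedding $\psi_T:W\setminus Q\to U^+$, which pushes off the half-balls $B_s$ with $s\in T$ by an isotopy supported near them. For $T=[n]$ this map is $\sigma^n$.

Let $R\subset U^+$ be a $p$-handle with core $\delta_0$, and let $\iota:\mathcal M(U^+\setminus R)\to\mathcal M(U^+)$ be the induced map. The union $R\cup Q_0$ is a half-ball in $W\natural P^{\natural n}$, so $\iota$ followed by filling in $Q_0$ is an equivalence. Also, the complement of *any* element of $E(R,U^+)$ is isomorphic to $U^+\setminus R$, because both become $W\natural P^{\natural n}$ on adding this half-ball.

Suppose $T\ne[n]$, and choose $s\in[n]\setminus T$. Each of $\delta_0$ and $e_s$ meets $\psi_T(G)$ in exactly one point, which is a transverse intersection with $\psi_T(\mu)$. Tube $\delta_0$ to $e_s$ along an arc in $\psi_T(\mu)$ that joins these points and avoids $\alpha$, using the normal sphere bundle of $\psi_T(\mu)$. This is the Norman trick.

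The resulting disc misses $\psi_T(G)$. By Lemma 2.2 it is the core of an element of $E(R,U^+)$. So $\psi_T$ is isotopic into the complement of such an element, and $(\psi_T)_*z$ lies in the image of $\iota_*$.

By (1), $\sigma^nz=\iota_*w$ for some $w$. Filling in $Q_0$ commutes with stabilisation, so it sends $\sigma^nz$ to zero. Hence $w=0$. ∎

## 5. Systems of spheres

In §§5–6 we assume that $2\le p<q$ and that $W$ is simply connected and oriented, with $\partial W\ne\emptyset$.

A *system* of rank $r$ consists of oriented standard $p$-spheres $e_1,\dots,e_r$ and $q$-spheres $f_1,\dots,f_r$. We require that $e_s$ meets $f_s$ transversely in one positive point, and that there are no other intersections. A neighbourhood of $e_s\cup f_s$ is a standard $P$, so $g(W)$ is the largest rank of a system. A tuple in $H_p(W)$ is *split* if it equals $([e_1],\dots,[e_r])$ for some system.

The complement of $\bigcup f_s$ is simply connected, since the meridian of $f_s$ bounds a disc in $e_s$. The Whitney trick [Mi, Theorem 6.6] therefore applies, even for $p=2$. It isotopes any disjoint union of $p$-spheres so that its intersections with the $f_s$ have no cancelling pairs. In particular, *disjoint standard $p$-spheres whose classes form a split tuple extend to a system*.

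**Lemma 5.1.** *Given a system of rank $r$, every basis of $\langle[e_1],\dots,[e_r]\rangle$, together with the dual basis of $\langle[f_1],\dots,[f_r]\rangle$, is represented by a system.*

*Proof.* Permutations and sign changes are clear. Replace $e_1$ by its connected sum $e_1'$ with a parallel copy of $e_2$. This meets $f_2$ once. Remove that intersection by tubing $f_2$ to a parallel copy of $f_1$, along an arc in $e_1'$ avoiding $f_1$. By Lemma 2.2 we obtain a system. It realises $[e_1]\mapsto[e_1]+[e_2]$ and $[f_2]\mapsto[f_2]-[f_1]$. These moves generate $\mathrm{GL}_r(\mathbb Z)$. ∎

**Lemma 5.2.** *Let $(x_1,\dots,x_r)$ be split, and let $(e,f)$ be a system of rank one with $x_s\cdot f=0$ for all $s$. Then $(x_1,\dots,x_r,[e])$ is split.*

*Proof.* Represent the $x_s$ by a system $(e_s,f_s)$. By the Whitney trick and general position we may assume that the $e_s$ miss $e\cup f$. Let $P_s$ be a neighbourhood of $e_s\cup f_s$.

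Removing a thin neighbourhood of $e_s$ from $P_s$ leaves $(\partial P_s\times I)\natural N_p$. The summand $N_p$ is standard, because its core is parallel to $e_s$. So this manifold $\Theta$-embeds, rel $\partial P_s$, in a collar of $\partial P_s$ in $P_s$.

Extend these embeddings by the identity outside the $P_s$, and apply them to $(e,f)$. This gives a system $(e',f')$ disjoint from all $e_s\cup f_s$. The difference $[e']-[e]$ is a cycle in $\bigcup P_s$, hence a combination of the $x_s$. Now apply Lemma 5.1. ∎

For a split tuple $x$, possibly empty, and a finite set $I$ of *colours*, define a simplicial complex $K(x;I)$. Its simplices are the functions $\beta:S\to H_p(W)$, with $\emptyset\ne S\subset I$, such that $(x,\beta)$ is split. Write $|\beta|=|S|$. The next proof adapts Maazen's Euclidean algorithm argument [Ma].

**Lemma 5.3.** *If $|x|+|I|\le g(W)$, then $K(x;I)$ is $(|I|-2)$-connected.*

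*Proof.* Induct on $n=|I|$, the case $n=0$ being vacuous. Write $K=K(x;I)$. The link of $\beta:S\to H_p(W)$ is $K((x,\beta);I\setminus S)$, which is $(n-|\beta|-2)$-connected by induction.

Since $|x|<g(W)$, Lemma 5.1 provides a system $(e,f)$ with $f$ orthogonal to all entries of $x$. Put $\lambda(y)=|y\cdot f|$ and fix a colour $1\in I$. Give a vertex $(s,y)$ the height
$$\begin{cases}\lambda(y)&s\ne1,\\ 0&s=1,\ y=[e],\\ \lambda(y)-\frac12&s=1,\ y\ne[e],\ \lambda(y)>0,\\ \infty&s=1,\ \lambda(y)=0.\end{cases}$$
Let $K_{\le h}$ and $K_{<h}$ be the corresponding full subcomplexes. By Lemma 5.2, $K_{\le0}$ is a cone with apex $(1,[e])$.

Let $\beta$ be a simplex all of whose vertices have height $h>0$. We claim that $L_\beta=\mathrm{Lk}(\beta)\cap K_{<h}$ is a retract of $\mathrm{Lk}(\beta)$. If $h=\infty$, the two are equal.

Otherwise choose a vertex $(s,v)$ of $\beta$, so that $\lambda(v)=\lceil h\rceil$. Move each vertex $(t,y)$ of the link of height $\ge h$ to $(t,y+bv)$, with $b\in\mathbb Z$ chosen as follows.

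- If $t\ne1$, arrange that $\lambda(y+bv)<\lambda(v)$.
- If $t=1$, then $s\ne1$ and $h=\lambda(v)$. Arrange that $0<\lambda(y+bv)\le\lambda(v)$.

The new vertex has height $<h$, and the map is simplicial by Lemma 5.1. This proves the claim.

Now $K_{\le h}$ is obtained from $K_{<h}$ by attaching the contractible complexes $\beta*L_\beta$ along $\partial\beta*L_\beta$, in order of increasing $|\beta|$. By the claim, each $\partial\beta*L_\beta$ is $(n-3)$-connected. So every stage is $(n-2)$-connected, and so is $K$. ∎

From now until the end of §6, $Q$ and $Q_s$ denote standard copies of $N_p$ with $\partial_0$ a disc. We also take $\partial_0P$ to be a disc. An element $h\in E(Q_S,W)$ has a *class* $[h]\in H_p(W)^S$.

**Lemma 5.4.** *(a) If $g(W)\ge2$, all elements of $E(P,W)$ have isomorphic complements.*

*(b) If $|S|<g(W)$, all elements of $E(Q_S,W)$ with split class have isomorphic complements.*

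*Proof.* Write $P$ as a half-ball $B$ on $\partial_0P$ with a $p$-handle and a $q$-handle attached. The union of $B$ with the first handle is $Q$. Call its union with the second $Q'$.

Gluing one of the two handles back onto the complement of an element of $E(P,W)$ is boundary connected sum with a standard $N_q$ or $N_p$. This is injective on isomorphism classes. Hence, for $\phi,\phi'\in E(P,W)$:

$(*)$ The complements of $\phi$ and $\phi'$ are isomorphic if and only if those of their restrictions to $Q$ are. The same holds for $Q'$.

We first prove (b) for $|S|=1$. Let $h,h'\in E(Q,W)$, and suppose for now that there is a system $(e,f)$ with $[h]\cdot f=[h']\cdot f=1$. Joining $f$ to the boundary gives $\gamma\in E(Q',W)$. Since $E(B,W)$ is contractible, we may assume that $h$, $h'$ and $\gamma$ agree on $B$.

The cores of $h$ and $\gamma$ meet once in $B$. We orient the core of $\gamma$ so that this point accounts for their whole intersection number, and the same is then true for $h'$. The complement of $\gamma$ is simply connected. So the Whitney trick in $W\setminus B$ moves the $p$-handles of $h$ and of $h'$ off the $q$-handle of $\gamma$.

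We obtain elements $h\cup\gamma$ and $h'\cup\gamma$ of $E(P,W)$ that agree on $Q'$. By $(*)$, the complements of $h$ and $h'$ are isomorphic.

Such an $f$ exists if $[h]=[h']$ is split. By Lemma 5.1 it also exists if the pair $([h],[h'])$ is split. By Lemma 5.3, $K(\emptyset;[2])$ is connected, so any two split classes are joined by a chain of split pairs. Every split class is realised in $E(Q,W)$. This proves (b) for $|S|=1$, and (a) follows from $(*)$.

For general $S$ we use induction. Given $h,h'$ with split classes, fix $s\in S$ and identify the complements of $h_s$ and $h'_s$ with one manifold $W_1$. It is simply connected, because $q\ge3$. The cores of $h$ extend to a system, as do those of $h'$, so the remaining components have split classes in $W_1$.

Finally, $g(W_1)\ge g(W)-1$. Indeed, Lemma 5.1 gives a system of that rank whose $q$-spheres are orthogonal to $[h_s]$. The Whitney trick and general position move it off $h_s$. So the inductive hypothesis applies in $W_1$. ∎

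Cutting along $S^p\times(\text{equator})$ divides $P$ into two standard copies of $N_p$, each meeting $\partial P$ in a disc. In $V\natural P$, let $Q$ be the half not attached to $V$. Then $(V\natural P)\setminus Q=V\natural N_p$.

**Proposition 5.5.** *Let $W=V\natural P_1\natural\cdots\natural P_n$ with $g(V)\ge1$, and let $Q_s\subset P_s$ be these halves. The cube $S\mapsto\mathcal M(W\setminus Q_S)$ has no total homology in degrees $<n$.*

*Proof.* Let $E_S$ be the homotopy fibre of $\mathcal M(W\setminus Q_S)\to\mathcal M(W)$. By (F) and Lemma 5.4(b), it contains all elements of $E(Q_S,W)$ with split class. It contains no others, because an isomorphism of complements extends to an automorphism of $W$, and automorphisms preserve split tuples.

The homotopy fibre of $\mathrm{hocolim}_{S\ne\emptyset}\mathcal M(W\setminus Q_S)\to\mathcal M(W)$ is $Y=\mathrm{hocolim}_{S\ne\emptyset}E_S$. By the Serre spectral sequence, it suffices to show that $\tilde H_i(Y)=0$ for $i\le n-2$.

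We argue as in Quillen's fibre theorem [Q, §9]. Taking classes gives a map $Y\to K=K(\emptyset;[n])$. Let $Y_\beta$ be the preimage of the closed simplex $\beta$. It is $(|\beta|-2)$-connected by Lemma 3.1, applied with $A_s$ the space of embeddings of class $\beta(s)$.

The map $Y\to K$ is equivalent to $\mathrm{hocolim}_\beta Y_\beta\to\mathrm{hocolim}_\beta *$. Its relative chain complex is a sum over flags $\beta_0<\dots<\beta_r$. Filter it by $|\beta_0|$. The associated graded is quasi-isomorphic to
$$\bigoplus_\beta\tilde C_*(Y_\beta)[1]\otimes\tilde C_*(\mathrm{Lk}\,\beta)[1],$$
where $\tilde C_*$ denotes augmented chains.

The first factor has homology in degrees $\ge|\beta|$. By Lemma 5.3 the second has homology in degrees $\ge n-|\beta|$. So $H_i(K,Y)=0$ for $i<n$. As $K$ is $(n-2)$-connected, the result follows. ∎

## 6. Proof of Theorem B

We may assume that $g\ge2$. Joining copies of $P$ to the chosen boundary component by arcs, write
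$$W\natural P=V\natural P_1\natural\cdots\natural P_g ,$$
where $g(V)\ge1$ and $P_1$ is the new summand. For $T\subset[g]$, let $X_T$ be the moduli space of the manifold obtained by omitting the $P_s$ with $s\in T$.

Then $\sigma$ is the map $X_{\{1\}}\to X_\emptyset$. Each edge $X_T\to X_{T\setminus s}$ is a stabilisation map for a manifold of genus at least $g+1-|T|$.

**Lemma 6.1.** *The cube $X$ has no total homology in degree $i$ if $g>Ci$.*

*Proof.* In each direction, factor the stabilisation as $V'\subset V'\natural N_p\subset V'\natural P$. The cofibre sequence of a composite, applied in each direction, filters the total cofibre of $X$. The subquotients are total cofibres of cubes which use the first inclusion in $a$ directions and the second in $b=g-a$ directions.

Either $a>(C-1)i$ or $b>i$. In the first case, every face in the $a$ directions has no total homology in degrees $\le i$, by Lemma 3.2 with $j=q-1$. In the second case the same holds for every face in the $b$ directions, by Proposition 5.5. Taking cofibres in the remaining directions preserves this vanishing. ∎

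The total homology of $X$ is computed by a spectral sequence
$$E^1_{t,u}=\bigoplus_{|T|=t}H_u(X_T).$$
We prove Theorem B by induction on $i$, for all $W$ at once. We first claim that
$$E^2_{t,u}=0\quad\text{if } u<i\text{ and } g\ge C(u+1)+t. \tag{2}$$
Map the $u$-th row to the complex $\bigoplus_{|T|=\bullet}H_u(X_\emptyset)$. This is the augmented chain complex of a simplex, so it is exact. By the inductive hypothesis the map is bijective in degrees $\le t$ and surjective in degree $t+1$. This proves (2).

*Surjectivity.* Let $g\ge Ci+2$. The higher differentials into position $(0,i)$ start at $(r+1,i-r)$ with $r\ge1$, and these groups vanish by (2). By Lemma 6.1, the map $\bigoplus_sH_i(X_{\{s\}})\to H_i(X_\emptyset)$ is therefore onto.

All its summands have the same image. Indeed, an ambient isotopy moving the boundary carries $P_s$ to a copy of $P$ that meets the boundary in the same disc as $P_1$. This does not change the image in homology. By Lemma 5.4(a), the two complements are then isomorphic. So $\sigma$ is onto.

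*Injectivity.* Let $g\ge Ci+C+1$. Since $C\geq3$, we have $g\geq Ci+4$. The higher differentials into position $(1,i)$ start at $(r+2,i-r)$ with $r\ge1$, and these groups vanish by (2). Lemma 6.1 in degree $i+1$ now gives $E^2_{1,i}=0$.

For $s\ne1$, both $X_{\{s\}}$ and $X_{\{1\}}$ are stabilisations of $X_{\{1,s\}}$ at the same boundary component. Choose an equivalence $\phi_s:X_{\{s\}}\to X_{\{1\}}$ commuting up to homotopy with the maps from $X_{\{1,s\}}$. Put $\phi_1=\mathrm{id}$ and
$$\Phi=\sum_s(\phi_s)_*:E^1_{1,i}\to H_i(X_{\{1\}}).$$

On the summand $H_i(X_{\{s,t\}})$, the map $\Phi d^1$ is the difference of the maps induced by $\phi_s$ and $\phi_t$. It vanishes by construction if $1\in\{s,t\}$. Otherwise it vanishes on the image of $H_i(X_{\{1,s,t\}})$. That image is everything, by the surjectivity just proved, because $g-2\ge Ci+2$. Hence $\Phi d^1=0$.

If $z\in H_i(X_{\{1\}})$ satisfies $\sigma z=0$, then $z$ is a $d^1$-cycle, hence a boundary. So $z=\Phi z=0$. ∎

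## 7. Decoupling

Call a map *homologically $r$-connected* if its relative homology vanishes in degrees $\le r$.

### From trivial handles to all handles

**Lemma 7.1.** *Let $\mathcal W$ be a class of manifolds with $p$-connected structures, closed under removing handles of index $\le p-1$. Let $j\le p-1$. Suppose that $\mathcal M(W\setminus Q)\to\mathcal M(W)$ is homologically $r$-connected for every trivial $j$-handle $Q$ in every $W\in\mathcal W$. Then this map is*

1. *homologically $r$-connected for every $j$-handle;*
2. *homologically $(r+1)$-connected for every trivial $(j-1)$-handle, if $j\geq1$.*

*Proof.* (1) Take $n>r$ disjoint parallel copies $Q_1,\dots,Q_n$ of $Q$, with $Q_1=Q$. Put $X_S=\mathcal M(W\setminus Q_S)$. By (F) and Lemma 2.1, the homotopy fibre of $X_S\to X_\emptyset$ is all of $E(Q_S,W)$. By Lemma 3.1, the map $\mathrm{hocolim}_{S\ne\emptyset}X_S\to X_\emptyset$ is $(n-1)$-connected.

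Once one copy has been removed, the others are trivial handles. So $X_{[n]}\to X_S$ is homologically $r$-connected for every $S\ne\emptyset$. The indexing poset is contractible, so the same holds for $X_{[n]}\to\mathrm{hocolim}_{S\ne\emptyset}X_S$.

Thus both the first map and the composite in $X_{[n]}\to X_{\{1\}}\to X_\emptyset$ are homologically $r$-connected. Hence so is the second map.

(2) Let $Q$ be a trivial $(j-1)$-handle in a half-ball $B$. Up to a collar, $W\setminus B$ is obtained from $W\setminus Q$ by removing a $j$-handle. By (1), the map $\mathcal M(W\setminus B)\to\mathcal M(W\setminus Q)$ is homologically $r$-connected. Its composite with $\mathcal M(W\setminus Q)\to\mathcal M(W)$ is an equivalence, which gives the claim. ∎

### From $\tau$ to $D$

This step is the argument of [B], which we include for completeness.

Let $L\subset\mathrm{int}\,W$ be a closed submanifold of dimension $l\le p-1$, with closed tubular neighbourhood $\nu$. Let $\Gamma$ be a topological group acting on $\nu$ through a continuous homomorphism to its group of smooth disc bundle automorphisms. Define $\mathcal M_\Gamma(W)$ and $Z$ to be the base point components of
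$$\big(\mathrm{Bun}_\partial(W)\times\mathrm{Emb}(\nu,\mathrm{int}\,W)\big)/\!\!/\big(\mathrm{Diff}_\partial(W)\times\Gamma\big)\qquad\text{and}\qquad\mathrm{Bun}(\nu)/\!\!/\Gamma .$$
Forgetting the embedding and pulling back the structure define the decoupling map
$$D:\mathcal M_\Gamma(W)\to\mathcal M(W)\times Z .$$
When $L$ consists of $m+k$ points and $\Gamma=\Sigma_m\times(\Sigma_k\wr O(d))$, isotopy extension identifies this with the map in the introduction.

Suppose that $\rho_W$ is $p$-connected. Then $E(\nu,W)$ is connected by Lemma 2.1, so it is the homotopy fibre of $D$. By (F), the map induced by $D$ on homotopy fibres over $Z$ is
$$\tau:\mathcal M(W\setminus\nu)\to\mathcal M(W).$$
By the relative Serre spectral sequence, $D$ is homologically $r$-connected whenever $\tau$ is.

### Proof of Theorem A

Let $\mathcal W$ be the class of simply connected manifolds with $p$-connected structure and genus $\ge g$. By Lemma 2.1 it is closed under removing handles of index $\le p-1$. Put $r=\lfloor(g-1)/C\rfloor$.

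Let $Q$ be a trivial $(p-1)$-handle in $W\in\mathcal W$. By Theorem B, all iterates of $\sigma$ are injective on $H_i\mathcal M(W\setminus Q)$ for $i<r$. By Proposition 4.1, filling in $Q$ is therefore injective in these degrees. It is surjective in all degrees, so it is homologically $r$-connected.

By Lemma 7.1 and downward induction on $j$, filling in any $j$-handle with $j\le p-1$ is homologically $(r+p-1-j)$-connected. The neighbourhood $\nu$ is a union of handles of index $\le l$. So $\tau$ and $D$ are homologically $(r+p-1-l)$-connected. In particular they are isomorphisms on $H_i$ for $i\le r+p-2-l$, which is the stated range. ∎

### Proof of Theorem C

Replace $\mathcal M(-)$ by $\mathrm{hocolim}_g\mathcal M(-\natural P^{\natural g})$, stabilising at a fixed boundary component. By Proposition 4.1, filling in a trivial $(p-1)$-handle parallel to that component is a homology isomorphism.

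The proof of Lemma 7.1 applies to these colimits. For $j\ge1$ we need it only for handles attached to the fixed component. That component stays connected when they are removed, and their parallel copies are then parallel to it. We conclude that filling in a trivial 0-handle is a homology isomorphism.

Since $W$ is connected, every interior disc is such a handle. This proves the statement for $\tau$. The statement for $D$ follows from the colimit of the relative Serre spectral sequences over $Z$. ∎

### Proof of Corollary D

(a) Take $(p,q)=(n,n+1)$, and let $\Theta$ correspond to $BO(2n+1)\langle n\rangle\to BO(2n+1)$. Then $\Theta_0\simeq SO[0,n-1]$, and $\pi_i\Theta=0$ for $i\ge n$.

The manifold $U_g$ is parallelisable and $(n-1)$-connected, so it has an $n$-connected structure. Every structure on $P$ is standard, so $g(U_g)\ge g$. The pair $(U_g,\partial U_g)$ is $(n-1)$-connected, so $\mathrm{Bun}_\partial(U_g)$ is weakly contractible by obstruction theory. The moduli spaces are therefore the stated classifying spaces, and Theorem A applies.

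(b) Take $p=2$ and $\Theta=\{\pm1\}$, so that $C=d-1$. The oriented frame bundle of a simply connected non-spin manifold is simply connected. An orientation is therefore a 2-connected structure, and Theorem A applies. ∎

**Remark.** The hypothesis that $\rho_W$ is $p$-connected cannot be weakened to $(p-1)$-connected. Take $U_g$ with $\pi_nBO\ne0$, one marked point, and the structure $BO(2n+1)\langle n-1\rangle$. The space $\mathrm{Bun}_\partial(U_g)$ is again weakly contractible, so the last component of $D$ factors through $BO(2n+1)\langle n\rangle$. Hence $D$ is not surjective on $H_n$ for any $g$.
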